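\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\CC}{\mathbb C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\xb}{\mathbf x}
\newcommand{\hb}{\mathbf h}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}\ }

\title{A short proof of the Yangian relations on quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Varagnolo's theorem \cite{V} that Hecke
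correspondences define a homomorphism from the Yangian of type $ADE$ to the
convolution algebra of quiver varieties. We multiply Hecke correspondences
only to find the commutator of a raising and a lowering generator, which takes
a dimension count and a residue. The quadratic relations and the Serre
relations then follow from a lemma on $\mathfrak{sl}_2$. A short supplement
covers all symmetric Kac--Moody algebras.
\end{abstract}

\maketitle

\section{The Yangian}

Let $(a_{kl})_{k,l\in I}$ be a Cartan matrix of type $ADE$, and write
$\{a,b\}=ab+ba$. The Yangian $\mathbf Y_\hbar$ is the $\CC[\hbar]$-algebra with
generators $\xb^\pm_{k,r},\hb_{k,r}$, where $k\in I$ and $r\ge0$, and relations
\begin{gather}
[\hb_{k,r},\hb_{l,s}]=0,\qquad
[\hb_{k,0},\xb^\pm_{l,s}]=\pm a_{kl}\,\xb^\pm_{l,s},\label{R1}\\
[\hb_{k,r+1},\xb^\pm_{l,s}]-[\hb_{k,r},\xb^\pm_{l,s+1}]
 =\pm\tfrac12a_{kl}\hbar\,\{\hb_{k,r},\xb^\pm_{l,s}\},\label{R2}\\
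[\xb^+_{k,r},\xb^-_{l,s}]=\delta_{kl}\,\hb_{k,r+s},\label{R3}\\
[\xb^\pm_{k,r+1},\xb^\pm_{l,s}]-[\xb^\pm_{k,r},\xb^\pm_{l,s+1}]
 =\pm\tfrac12a_{kl}\hbar\,\{\xb^\pm_{k,r},\xb^\pm_{l,s}\},\label{R4}\\
\sum_{\rho\in S_m}[\xb^\pm_{k,r_{\rho(1)}},\dots,
 [\xb^\pm_{k,r_{\rho(m)}},\xb^\pm_{l,s}]\dots]=0
 \qquad(k\ne l,\ m=1-a_{kl}).\label{R5}
\end{gather}

\section{Quiver varieties and Hecke correspondences}

In this section $I$ is the vertex set of any finite graph without edge loops.
If $n_{kl}$ edges join $k$ and $l$, put $a_{kl}=2\delta_{kl}-n_{kl}$. Simple
roots and fundamental weights are paired by $(\alpha_k|\alpha_l)=a_{kl}$ and
$(\alpha_k|\omega_l)=\delta_{kl}$. An oriented edge $e$ goes from $e''$ to
$e'$, and $\bar e$ is its reverse. Choose nonzero scalars $\varepsilon(e)$ with
$\varepsilon(\bar e)=-\varepsilon(e)$.

We fix an $I$-graded space $W$ of dimension $w=\sum w_k\omega_k$ and omit it
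from the notation. The dimension of another graded space $V$ is written
$v=\sum v_k\alpha_k$. Subspaces, and $\Hom$ between graded spaces, are
understood to be graded. A \emph{triple} $(B,i,j)$ on $V$ consists of maps
$B_e:V_{e''}\to V_{e'}$, $i:W\to V$ and $j:V\to W$. It is \emph{stable} if
$\Ker j$ contains no nonzero $B$-invariant subspace. Put
\[
\mu(B,i,j)=\sum_e\varepsilon(e)B_eB_{\bar e}+ij,\qquad
G_v=\prod_k GL(V_k),\qquad T(v)=\mu^{-1}(0)^s/G_v ,
\]
where $s$ denotes the stable locus. By \cite[\S3]{N1}, the variety $T(v)$ is
smooth and quasi-projective, $\mu^{-1}(0)^s$ is a principal $G_v$-bundle over
it, and the map $\pi$ from $T(v)$ to the affine quotient
$\mu^{-1}(0)/\!/G_v$ is projective. In particular $T(v)$ is the fine moduli
space of stable triples with $\mu=0$. Adding zero triples embeds the affine
quotients in one another, and we set $Z(v^1,v^2)=T(v^1)\times_\pi T(v^2)$.

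The group $G=\prod_kGL(W_k)\times\CC^\times$ acts by
\[
(g,\zeta)\cdot(B_e,i,j)=(\zeta^{m_e}B_e,\ \zeta^2ig^{-1},\ gj).
\]
In type $ADE$ every $m_e$ is $1$. In general, as in \cite{N2}, the $n=n_{kl}$
edges from $l$ to $k$ receive the weights $n,n-2,\dots,2-n$, in such a way that
$m_e+m_{\bar e}=2$. Let $q$ be the character $\zeta$, and let $\cV_k$ be the
tautological bundle on $T(v)$. The maps $\sigma=(j_k,B_{\bar e})$ and
$\tau=(i_k,\varepsilon(e)B_e)$, where $e'=k$, form an equivariant complex
\[
\cV_k\xrightarrow{\ \sigma\ }
\cU_k=W_k\oplus\bigoplus_{e'=k}q^{m_{\bar e}}\cV_{e''}
\xrightarrow{\ \tau\ }q^2\cV_k .
\]
Stability makes $\sigma$ injective on fibres, so $\cN_k=\cU_k/\sigma\cV_k$ is a
vector bundle. The virtual bundle $\cF_k=q^{-2}\cN_k-\cV_k$ has rank
$d_k(v)=(\alpha_k|w-v)$.

Let $C(u,v)$ be the scheme of points of $T(v)$ together with a subspace
$V'\subset V$ of dimension $u$ that contains the images of $B$ and $i$. It is
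closed in a product of Grassmann bundles over $T(v)$. Restriction of the triple
to $V'$ maps it to $T(u)$, and $C(v,v)=T(v)$. The next lemma is in
\cite[\S5]{N1} when $v-u$ is a simple root, and in \cite{GGS} in general, for
the dual stability condition. We include the proof.

\begin{lemma}\label{smooth}
The scheme $C(u,v)$ is empty or smooth of pure dimension
\[
(u+v|w)-(u|v)-\sum_k(v_k-u_k)^2 .
\]
\end{lemma}

\begin{proof}
Fix $V'\subset V$, with stabilizer $Q\subset G_v$. Let $M$ be the vector space
of triples for which $B$ and $i$ take values in $V'$. Then $C(u,v)$ is the free
quotient by $Q$ of the stable part of the zero scheme of
$\mu:M\to\Hom(V,V')$.

This map is a submersion at stable points. Indeed, let $\xi\in\Hom(V',V)$
satisfy $\tr(\xi\,d\mu)=0$. Varying $i$ gives $j\xi=0$, and varying $B_e$ gives
$B_{\bar e}\xi=\xi B_{\bar e}$ on $V'$. So the image of $\xi$ is an invariant
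subspace of $\Ker j$, and $\xi=0$.

Finally put $b=\sum u_kv_k$. Then $\dim M=(u+v|w)-(u|v)+2b$, while
$\dim\Hom(V,V')=b$ and $\dim Q=b+\sum(v_k-u_k)^2$.
\end{proof}

Put $C_k^+(v)=C(v-\alpha_k,v)$. Its map to $T(v-\alpha_k)\times T(v)$ is
proper. It is also a monomorphism: two maps between families of stable triples
that commute with $B$ and $j$ are equal, because their difference is killed by
every $jB_{e_1}\cdots B_{e_p}$. Thus $C_k^+(v)$ is a closed subvariety of
$Z(v-\alpha_k,v)$. It is Nakajima's Hecke correspondence since, in the absence
of edge loops, an invariant hyperplane contains the image of $B$. Let
$C_k^-(v)\subset Z(v,v-\alpha_k)$ be its transpose. Both carry the line bundle
$\cL$ with fibre $V/V'$.

\begin{lemma}\label{zero}
Let $v^2=v^1+\alpha_k$. Then $C=C_k^+(v^2)$ is the transversal zero scheme of
the section induced by $\tau$

\textup{(a)} of $\Hom(\cN_k,q^2\cL)$, on the bundle of quotient lines $\cL$ of
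$\cV_k$ over $T(v^2)$;

\textup{(b)} of $\Hom(\cL,q^2\cV_k)$, on the bundle of lines $\cL\subset\cN_k$
over $T(v^1)$.
\end{lemma}

\begin{proof}
The zero scheme in (a) is $C$ by definition. For (b), let $V^1\subset V^2$ be a
point of $C$. The two triples have the same $U_k$ and the same $\tau$. So
$\sigma$ identifies $V_k^2$ with a subspace of $\Ker\tau$ that contains
$\sigma V_k^1$ as a hyperplane.

Conversely, such a subspace $V_k^2$ defines an extension of the triple on
$V^1$: keep $\tau$, and take the inclusion $V_k^2\subset U_k$ as the new
$\sigma$. The equation $\mu=0$ holds at $k$ because $\tau V_k^2=0$, and it is
unchanged at the other vertices. An invariant subspace of $\Ker j$ meets $V^1$
trivially, so it lies in $V_k^2$, is killed by $\sigma$, and is zero. These
constructions work in families and are inverse to each other.

By Lemma \ref{smooth}, $C$ is smooth of dimension
\[
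\dim T(v^2)-d_k(v^2)-1=\dim T(v^1)+d_k(v^1)-1 .
\]
As $d_k=\rk\cN_k-\rk\cV_k$, this is the expected dimension in both cases.
\end{proof}

\section{Convolution and Chern classes}

We write $H^G$ for equivariant Borel--Moore homology and $H_G$ for equivariant
cohomology, with complex coefficients, and we identify them on smooth
varieties. Convolution
$a\star b=p_{13*}(p_{12}^*a\cap p_{23}^*b)$ makes
\[
A=\bigoplus_{v^1,v^2}H^G\bigl(Z(v^1,v^2)\bigr)
\]
an algebra over $\CC[\hbar]$, where $\hbar=c_1(q^2)$. It acts on
$\bigoplus_vH_G(T(v))$. We use the following standard facts; see
\cite[\S\S2.6--2.7]{CG} and \cite[\S\S3.1, 14.1]{F}.

\smallskip
(i) If $X'\subset X$ is closed, then
$H^G(X')\to H^G(X)\to H^G(X\setminus X')$ is exact.

\smallskip
(ii) Let $C\subset Z(v^1,v^2)$ be smooth and closed, with projections
$p_1,p_2$, and let $a\in H_G(C)$. Then $a[C]$ acts by
$\beta\mapsto p_{1*}(a\,p_2^*\beta)$. If $\Delta$ is the diagonal embedding,
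left and right convolution with $\Delta_*\gamma$ are multiplication by
$p_1^*\gamma$ and by $p_2^*\gamma$.

\smallskip
(iii) Let also $C'\subset Z(v^2,v^3)$ be smooth and closed, and let
$a'\in H_G(C')$. Suppose that, over an invariant open set
$O\subset T(v^1)\times T(v^3)$, the scheme $Y=C\times_{T(v^2)}C'$ is smooth of
the expected dimension $\dim C+\dim C'-\dim T(v^2)$. Then the intersection is
transversal there, and over $O$ the class $a[C]\star a'[C']$ is the direct
image of $aa'[Y]$.

\smallskip
(iv) The zero scheme of a transversal invariant section represents the Euler
class. For a bundle $\cE$ with Chern roots $\epsilon_p$ put
$c(\cE,z)=\prod(z-\epsilon_p)$. Extend this multiplicatively to virtual
bundles, expanding at $z=\infty$, and let $\Res_z$ be the coefficient of
$z^{-1}$. For a polynomial $f$ with coefficients in the cohomology of the base,
the direct image of $f(c_1(\cL))$ from the bundle of quotient lines $\cL$ of
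$\cE$ is $\Res_zf(z)/c(\cE,z)$. From the bundle of lines $\cL\subset\cE$ it is
$(-1)^{\rk\cE-1}\Res_zf(z)/c(\cE,z)$.

\section{Statement of the theorem}

Assume that the graph is of type $ADE$. Fix an integral bilinear form on the
root lattice with $\langle u,v\rangle+\langle v,u\rangle=(u|v)$; in the
notation of \cite{V} it is $(u|v_+)$. With $t=c_1(\cL)$, put
\begin{equation}\label{x}
\begin{aligned}
x^+_{k,r}&=\sum_v(-1)^{\langle\alpha_k,v\rangle}\,t^r[C_k^+(v)],\\
x^-_{k,r}&=(-1)^{w_k+1}\sum_v(-1)^{\langle v,\alpha_k\rangle}\,t^r[C_k^-(v)].
\end{aligned}
\end{equation}
On each $T(v)$ let $P_k(z)=c(q^2\cF_k,z)=c(\cN_k,z)/c(\cV_k,z-\hbar)$, and
define classes $h_{k,r}$ by
\begin{equation}\label{h}
h_k(z)=1+\hbar\sum_{r\ge0}h_{k,r}z^{-r-1}
=\frac{P_k(z+\hbar)}{P_k(z)}=c(\cF_k-q^2\cF_k,z).
\end{equation}
Here and below, division by $\hbar$ takes place in the polynomial ring
generated by $\hbar$ and formal Chern roots, before passing to cohomology. We
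regard $h_{k,r}$ as an element of $A$ by applying $\Delta_*$ and summing over
$v$. All sums over $v$ are finite, because $\dim T(v)=(v|2w-v)$ is nonnegative
for only finitely many $v$.

The theorem below was conjectured by Nakajima \cite{N2}, who proved its
analogue in $K$-theory, and it was proved by Varagnolo \cite{V}. Yangian
actions on the homology of quiver varieties have since been constructed from
Hall algebras \cite{YZ} and from stable envelopes \cite{MO}.

\begin{theorem}
For every $w$ there is a unique homomorphism of $\CC[\hbar]$-algebras
$\mathbf Y_\hbar\to A$ that sends $\xb^\pm_{k,r}$ to $x^\pm_{k,r}$ and
$\hb_{k,r}$ to $h_{k,r}$.
\end{theorem}

\begin{remark}
These are the classes of \cite[(4.1), (4.2)]{V}, except for the constant
$(-1)^{w_k+1}$, which is absent there. It is needed. In type $A_1$ with $w=2$,
the value of $[x_0^+,x_0^-]$ on the point $T(0)$ would otherwise be the
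self-intersection number $-2$ of $\mathbb P^1$ in $T^*\mathbb P^1$, whereas
$h_0=2$.
\end{remark}

\begin{remark}\label{KM}
The theorem holds for every graph without edge loops, after two changes.
First, $A$ is enlarged to allow infinite sums with finitely many nonzero blocks
in each row and column. Second, for $k\ne l$ and $n=n_{kl}$, relation
\eqref{R4} is replaced by
\begin{equation}\label{R4'}
\sum_{a,b}\eta^\pm_{ab}\,\xb^\pm_{k,r+a}\xb^\pm_{l,s+b}
=\sum_{a,b}\eta^\mp_{ab}\,\xb^\pm_{l,s+b}\xb^\pm_{k,r+a},
\end{equation}
where
\[
\eta^\pm(z,y)=\sum_{a,b}\eta^\pm_{ab}z^ay^b
=\prod_{p=1}^n\bigl(z-y\pm(n+2-2p)\hbar/2\bigr).
\]
This is the extension stated in \cite[\S4]{V}, with the signs chosen so that
$n=1$ gives \eqref{R4}. We prove it at the end of the next section.
\end{remark}

\section{Proof of the theorem}

The proof in \cite{V} follows \cite[\S\S10--11]{N2}. It uses Nakajima's
transversality lemmas, a reduction to type $A_1$, the faithfulness of a
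polynomial representation, and explicit operators on that representation. We
use none of these, and we work in $A$ itself, without localization.

Several ingredients are known. Relations \eqref{R1} and \eqref{R2} are checked
as in \cite{V}. Matching the two products in \eqref{R3} by sums and
intersections goes back to \cite{N1}; see \cite{Z} for the smoothness of the
related space of quadruples. Finding the diagonal term from two projective
bundles, by acting on $1$, is Negu\c t's method for moduli of sheaves
\cite{Ne1,Ne2,MN}. Relation \eqref{R5} is obtained from integrability and
Levendorskii's reduction to degree zero \cite{L}, \cite[\S2]{GT}; compare
\cite[\S10.4]{N2}. The main shortcut is that integrability also gives the
quadratic relation \eqref{R4}. The geometric proofs just cited establish it by
a separate computation, and we have not found this shortcut in the literature.

\step{Relations \eqref{R1} and \eqref{R2}.}
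The $h_{k,r}$ commute by (ii). On $C_l^\pm(v)$, let the superscripts $1$ and
$2$ denote pull-back from $T(v-\alpha_l)$ and from $T(v)$. Put $a=a_{kl}$.
Since $\cV_k^2=\cV_k^1+\delta_{kl}\cL$ for all $k$, we have
\begin{equation}\label{F}
q^2\cF_k^1=q^2\cF_k^2+q\,\frac{q^a-q^{-a}}{q-q^{-1}}\,\cL .
\end{equation}
Hence $h_k^1(z)/h_k^2(z)=(z-t+a\hbar/2)/(z-t-a\hbar/2)$, that is,
\[
(z-t)\bigl(h_k^1(z)-h_k^2(z)\bigr)=\tfrac12a\hbar\bigl(h_k^1(z)+h_k^2(z)\bigr).
\]
Take the coefficients of $z^0$ and of $z^{-r-1}$, divide by $\hbar$, and
multiply by $t^s[C_l^\pm(v)]$. By (ii) this gives \eqref{R1} and \eqref{R2}.
The sign $\pm$ arises because transposition exchanges the two projections.

\step{Relation \eqref{R3} away from the diagonal.}
Let $v^1+\alpha_k=v^3+\alpha_l=v$ and $u=v-\alpha_k-\alpha_l$. Let
$O\subset T(v^1)\times T(v^3)$ be the open set of pairs of non-isomorphic
triples; it is the whole product if $k\ne l$. We show that
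$x^+_{k,r}\star x^-_{l,s}$ and $x^-_{l,s}\star x^+_{k,r}$ agree over $O$. The
corresponding fibre products, restricted to $O$, are the schemes
\[
Y=\{V^1\subset V\supset V^3\},\qquad Y'=\{V^1\supset V'\subset V^3\},
\]
where $\dim V=v$ and $\dim V'=u$.

On $Y$ the hyperplanes $V^1$ and $V^3$ are distinct at every point. So
$V'=V^1\cap V^3$ is a subbundle, and it contains the images of $B$ and $i$.
This defines a map $Y\to Y'$. On $Y'$ the bundle $V=(V^1\oplus V^3)/V'$
inherits a triple with $\mu=0$. This triple is stable: a nonzero invariant
subspace $K\subset\Ker j$ would meet $V^1$ and $V^3$ trivially, giving
isomorphisms of triples $V^1\simeq V/K\simeq V^3$. This defines the inverse
map. Thus $Y\simeq Y'$ equivariantly over $O$, with $V/V^1\simeq V^3/V'$ and
$V/V^3\simeq V^1/V'$.

Remembering only $V'\subset V$ identifies $Y$ with $C(u,v)$ if $k\neq l$. If
$k=l$, it identifies $Y$ with an open subset of the
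$\mathbb P^1\times\mathbb P^1$-bundle over $C(u,v)$ of pairs of lines in
$V/V'$. In both cases Lemma \ref{smooth} shows that $Y$ is smooth of dimension
\[
(u+v|w)-(u|v)-2 .
\]
By the same lemma, the expected dimensions of $Y$ and $Y'$ are
\[
(v^1+v^3|w)-(v^1+v^3-v|v)-2,\qquad (v^1+v^3|w)-(u|v^1+v^3-u)-2 .
\]
These three numbers are equal, because $v^1+v^3=u+v$. So (iii) applies to both
products and gives the same class, up to the signs in \eqref{x}. The exponents
of these signs differ by $2\langle\alpha_k,\alpha_l\rangle$, so the products
agree over $O$. This proves \eqref{R3} for $k\neq l$.

\step{Relation \eqref{R3} on the diagonal.}
Let $k=l$, and drop this index. By the previous step and (i), the component of
$[x_r^+,x_s^-]$ in $H^G(Z(v,v))$ is $\Delta_*\gamma$ for some
$\gamma\in H_G(T(v))$. Acting on $1\in H_G(T(v))$ gives
$\gamma=[x_r^+,x_s^-]\star1$, which we now compute.

On a Hecke correspondence $C^+(v^2)\subset T(v^1)\times T(v^2)$, the Euler
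classes of the two bundles in Lemma \ref{zero} are $c(\cN,t+\hbar)$ and
$(-1)^{\rk\cV}c(\cV,t-\hbar)$. So (iv) gives
\begin{equation}\label{push}
p_{2*}f(t)=\Res_yf(y)P^2(y+\hbar),\qquad
p_{1*}f(t)=(-1)^{d(v^1)-1}\Res_z\frac{f(z)}{P^1(z)} .
\end{equation}
These formulas also hold when the correspondence is empty. By \eqref{F},
\begin{equation}\label{P}
P^1(z)=(z-t)(z-t-\hbar)P^2(z).
\end{equation}
The signs in \eqref{x} contribute $(-1)^{w_k+1+(\alpha_k|v)}=(-1)^{d(v)-1}$ to
each of the two products. This cancels the sign in \eqref{push}, since
$d(v-\alpha_k)=d(v)+2$.

Write $P$ for the series on $T(v)$. For $x_r^+\star x_s^-\star1$, apply
$p_{2*}$ to $t^s$ on $C^+(v+\alpha_k)$ and pull the result back. By \eqref{P}
this is $\Res_y y^sP(y+\hbar)/\bigl((y-t)(y-t+\hbar)\bigr)$. Then multiply by
$t^r$ and apply $p_{1*}$. For $x_s^-\star x_r^+\star1$, apply $p_{1*}$ to $t^r$
on $C^+(v)$ and pull back. Apart from the cancelled sign, this is
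$\Res_zz^r/\bigl((z-t)(z-t-\hbar)P(z)\bigr)$. Then multiply by $t^s$ and apply
$p_{2*}$. We obtain
\[
\gamma=\Res_z\Res_y\Omega-\Res_y\Res_z\Omega,\qquad
\Omega=\frac{z^ry^s\,P(y+\hbar)}{(y-z)(y-z+\hbar)\,P(z)} .
\]
Both terms are polynomials in $\hbar$ and the Chern roots, so we may compute
them by giving these variables complex values with $\hbar\ne0$. They are then
integrals over large circles, with $|y|\gg|z|$ in the first term and
$|z|\gg|y|$ in the second. Their difference comes from the poles $y=z$ and
$y=z-\hbar$:
\[
\gamma=\frac1\hbar\Res_z\Bigl(z^{r+s}\,\frac{P(z+\hbar)}{P(z)}
-z^r(z-\hbar)^s\Bigr)=h_{r+s}.
\]
This completes the proof of \eqref{R3}.

\step{Relation \eqref{R4}.}
By \eqref{R1} and \eqref{R3}, the operators $E=\ad x^+_{k,0}$,
$F=\ad x^-_{k,0}$ and $H=\ad h_{k,0}$ make $A$ an $\mathfrak{sl}_2$-module. The
element $x^+_{k,0}$ is nilpotent, since it shifts $v$ and only finitely many
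$T(v)$ are nonempty. Hence $E$ is nilpotent.

\begin{lemma}\label{sl2}
Let $R\in A$ satisfy $FR=0$ and $HR=\nu R$, where $\nu$ is a positive integer.
Then $R=0$.
\end{lemma}

\begin{proof}
For any $\nu$, the equations $FR=0$ and $HR=\nu R$ imply
\begin{equation}\label{FE}
FE^nR=-n(\nu+n-1)E^{n-1}R\qquad(n\ge1).
\end{equation}
If $\nu>0$, then $E^nR=0$ forces $E^{n-1}R=0$. Now descend from large $n$.
\end{proof}

Consider the plus case. Let $R$ be the left side minus the right side of
\eqref{R4}, evaluated in $A$, and let $D_{r,s}$ be the same difference for
\eqref{R2}. By \eqref{R3} and the Leibniz rule,
\[
[R,x^-_{k,0}]=D_{r,s}+\delta_{kl}D_{s,r}=0 .
\]
By \eqref{R1}, $HR=(2+a_{kl})R$. Since $a_{kl}\ge-1$, Lemma \ref{sl2} gives
$R=0$.

\step{Relation \eqref{R5}.}
Again consider the plus case. Let $k\neq l$ and $m=1-a_{kl}$. The element
$x^+_{l,s}$ is killed by $F$ and has weight $a_{kl}$. By \eqref{FE},
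$E^mx^+_{l,s}$ is also killed by $F$. Its weight $2-a_{kl}$ is positive, so it
vanishes. Thus $\Theta(1)=0$, where $\Theta:\CC[z_1,\dots,z_m]\to A$ is the
linear map
\[
z_1^{r_1}\cdots z_m^{r_m}\longmapsto
[x^+_{k,r_1},\dots,[x^+_{k,r_m},x^+_{l,s}]\dots].
\]
For $p\geq1$ let $\psi_p\in A$ be the $p$-th power sum of the Chern roots of
$\cV_k$, placed on the diagonal. By (ii), $[x^+_{k,r},\psi_p]=x^+_{k,r+p}$ and
$[x^+_{l,s},\psi_p]=0$. Hence
\[
[\Theta(f),\psi_p]=\Theta\bigl((z_1^p+\dots+z_m^p)f\bigr).
\]
Power sums generate the symmetric polynomials, so $\Theta$ kills every
symmetric polynomial. This is \eqref{R5}.

The last two steps used only \eqref{R1}--\eqref{R3}, nilpotence, and the
commutators with $\psi_p$. All of these remain true in the opposite algebra of
$A$ after exchanging $x^+$ and $x^-$. This gives the minus cases of \eqref{R4}
and \eqref{R5}, and the theorem is proved. \qed

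\step{The Kac--Moody case.}
We now prove Remark \ref{KM}. The proofs of \eqref{R1}--\eqref{R3} apply to any
graph without edge loops. By the dimension formula, each class of $v$ modulo
$\mathbb Z\alpha_k$ contains only finitely many $v$ with $T(v)$ nonempty. So
$E$ is nilpotent on the part of $A$ between any two such classes. These parts
are preserved by $E$, $F$ and $H$, so Lemma \ref{sl2} still holds. It gives
\eqref{R5}, and \eqref{R4} for $k=l$.

For \eqref{R4'} we use Nakajima's comparison of Euler classes
\cite[\S10.3]{N2}. Let $v=u+\alpha_k+\alpha_l$ with $k\ne l$. The fibre product
$Y_{kl}$ for $x_k^+\star x_l^+$ parametrizes the pairs $V'\subset V$ defined as
for $C(u,v)$, except that the $n$ edges from $l$ to $k$ may induce arbitrary
maps $b_e:V_l/V'_l\to V_k/V'_k$. For such triples $B$ preserves $V'$, and $\mu$
takes values in $\Hom(V,V')$. The argument of Lemma \ref{smooth} shows that
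$\mu$ is a submersion at stable points even when the $b_e$ are kept fixed.

Hence $Y_{kl}$ is smooth of dimension $\dim C(u,v)+n$, which by Lemma
\ref{smooth} is the expected dimension. Moreover $(b_e)$ is a transversal
section with zero scheme $C(u,v)$. Let $t_k,t_l$ be the first Chern classes of
the lines $V_k/V_k'$ and $V_l/V_l'$. The Euler class for $(b_e)$ is
$\prod_e(t_k-t_l+m_e\hbar/2)=\eta^+(t_k,t_l)$. Exchanging $k$ and $l$, we get
\[
\eta^+(t_k,t_l)\,t_k^rt_l^s\,[Y_{kl}]=t_k^rt_l^s\,[C(u,v)]
=(-1)^n\,\eta^-(t_k,t_l)\,t_k^rt_l^s\,[Y_{lk}]
\]
in $H^G(Z(u,v))$. The signs in \eqref{x} for the two products differ by
$(-1)^{(\alpha_k|\alpha_l)}=(-1)^n$. By (iii) this proves the plus case of
\eqref{R4'}, and transposing the identity proves the minus case. \qed

\end{document}
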